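\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fU}{\mathfrak{U}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\Lip}{Lip}

\title[Sharp bounds for Carleson operators]{Sharp bounds for Carleson operators on doubling metric measure spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Becker, van Doorn, Jamneshan, Srivastava and Thiele proved restricted weak type $L^q$ bounds with constant $O((q-1)^{-6})$ for Carleson operators on doubling metric measure spaces. Under fewer axioms on the modulation functions, we prove strong type bounds for all $1<q<\infty$ with constant $O((q-1)^{-2})$ as $q\to1$, weak type bounds with constant $O((q-1)^{-1})$, and an endpoint estimate on $L\log L\log\log\log L$. All three are optimal, already for the Hilbert kernel and a single family of smooth modulation functions on the real line. In particular, the $L\log L$ theorem recently announced for Fourier series does not extend to the axiomatic setting.
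\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A Carleson operator is the supremum of the singular integrals obtained by modulating one Calder\'on--Zygmund kernel with each function from a given collection. The Hilbert kernel with linear modulations gives the operator behind the theorem of Carleson \cite{Car} and Hunt \cite{Hunt} on pointwise convergence of Fourier series. Polynomial modulations were treated by Lie \cite{LiePol} and Zorin-Kranich \cite{ZK}. Becker, van Doorn, Jamneshan, Srivastava and Thiele \cite{BDJST} replaced Euclidean space by a doubling metric measure space and the polynomials by any collection obeying a list of axioms. Their main theorem states that the resulting operator $T$ satisfies
\begin{equation}\label{eq-old}
\int_G Tf\dd\mu\le \frac{C}{(q-1)^6}\,\mu(G)^{1-\frac1q}\mu(F)^{\frac1q},\qquad |f|\le\one_F,\quad 1<q\le2 .
\end{equation}

This paper determines how such operators behave near $L^1$. We lower the exponent $6$ in \eqref{eq-old} to $2$, remove the restriction to functions dominated by indicators, and prove an endpoint estimate in an Orlicz class. An example shows that neither the exponent nor the Orlicz class can be improved. Our proof of the upper bounds does not rely on \eqref{eq-old}, and it dispenses with two of the doubling axioms of \cite{BDJST}.

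We now fix the setting, keeping the notation of \cite{BDJST} where possible. Let $a\ge4$ be an integer. A doubling metric measure space $(X,\rho,\mu,a)$ consists of a complete, locally compact metric space $(X,\rho)$ and a non-zero locally finite Borel measure $\mu$ such that $\mu(2B)\le2^a\mu(B)$ for all balls $B$. Balls $B=B(x,R)$ are open and come with a centre and a radius, and $tB=B(x,tR)$. We write $e(r)=e^{ir}$.

We call a collection $\Theta$ of real continuous functions on $X$ \emph{admissible} if every ball $B$ carries a metric $d_B$ on $\Theta$ with the following three properties for all $\vartheta,\theta\in\Theta$. First,
\begin{equation}\label{eq-osc}
\sup_{x,y\in B}|(\vartheta-\theta)(x)-(\vartheta-\theta)(y)|\le d_B(\vartheta,\theta).
\end{equation}
Second, for all $t\ge1$,
\begin{equation}\label{eq-growth}
d_B(\vartheta,\theta)\le d_{tB}(\vartheta,\theta),\qquad 2d_B(\vartheta,\theta)\le d_{2^aB}(\vartheta,\theta).
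\end{equation}
Third, if $B$ has radius $R$ and $\varphi:X\to\C$ is Lipschitz and supported in $B$, then
\begin{equation}\label{eq-cancel}
\Big|\int e(\vartheta-\theta)\varphi\dd\mu\Big|\le2^a\mu(B)\|\varphi\|_{\Lip(B)}(1+d_B(\vartheta,\theta))^{-\frac1a},
\end{equation}
where $\|\varphi\|_{\Lip(B)}$ is $\sup_B|\varphi|$ plus $R$ times the Lipschitz constant of $\varphi$ on $B$.

The cancellative compatible collections of \cite{BDJST} are admissible. They satisfy in addition an upper doubling bound $d_{2B}\le2^ad_B$, versions of this bound and of \eqref{eq-growth} for balls with different centres, and geometric doubling of each space $(\Theta,d_B)$. Their elements also have a common zero. We assume none of this.

A one-sided Calder\'on--Zygmund kernel is a Borel function $K:X\times X\to\C$ such that, for $x\ne y$ and $2\rho(y,y')\le\rho(x,y)$,
\begin{equation}\label{eq-kernel}
|K(x,y)|\le\frac{2^{a^3}}{V(x,y)},\qquad
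|K(x,y)-K(x,y')|\le\Big(\frac{\rho(y,y')}{\rho(x,y)}\Big)^{\frac1a}\frac{2^{a^3}}{V(x,y)},
\end{equation}
with $V(x,y)=\mu(B(x,\rho(x,y)))$. Its non-tangential maximal operator and its Carleson operator are
\begin{align*}
T_*f(x)&=\sup_{R_1<R_2}\ \sup_{\rho(x,x')<R_1}\Big|\int_{R_1<\rho(x',y)<R_2}K(x',y)f(y)\dd\mu(y)\Big|,\\
Tf(x)&=\sup_{\vartheta\in\Theta}\ \sup_{0<R_1<R_2}\Big|\int_{R_1<\rho(x,y)<R_2}K(x,y)f(y)e(\vartheta(y))\dd\mu(y)\Big|.
\end{align*}
Finally, set
\[
\Phi(t)=t\,\log(e+t)\,\log\log\log(e^{e^e}+t).
\]

\begin{theorem}[sharp metric space Carleson]\label{thm-main}
For every $a\ge4$ there is a constant $C$ with the following property. Let $\Theta$ be an admissible collection and $K$ a one-sided Calder\'on--Zygmund kernel on a doubling metric measure space $(X,\rho,\mu,a)$. Suppose that $\|T_*g\|_2\le2^{a^3}\|g\|_2$ for all bounded Borel functions $g$ with bounded support. Then every locally integrable $f$ satisfies
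\begin{align}
\|Tf\|_q&\le \frac{Cq^3}{(q-1)^2}\|f\|_q,&&1<q<\infty,\label{eq-strong}\\
\|Tf\|_{q,\infty}&\le\frac{C}{q-1}\|f\|_q,&&1<q\le2,\label{eq-weak}\\
\mu\{Tf>\lambda\}&\le C\int\Phi\Big(\frac{|f|}{\lambda}\Big)\dd\mu,&&\lambda>0.\label{eq-endpoint}
\end{align}
\end{theorem}

By H\"older's inequality, \eqref{eq-strong} gives \eqref{eq-old} with $(q-1)^2$ in place of $(q-1)^6$.

The linearised theorem of \cite{BDJST} improves in the same way. Given a Borel function $Q:X\to\Theta$ with finite range and $\vartheta\in\Theta$, put
\begin{align*}
R_Q(\vartheta,x)&=\sup\{r>0:d_{B(x,r)}(\vartheta,Q(x))<1\},\\
T_Q^\vartheta f(x)&=\sup_{R_1<R_2}\ \sup_{\rho(x,x')<R_1}\Big|\int_{R_1<\rho(x',y)<\min\{R_2,R_Q(\vartheta,x')\}}K(x',y)f(y)\dd\mu(y)\Big|,\\
T_Qf(x)&=\sup_{0<R_1<R_2}\Big|\int_{R_1<\rho(x,y)<R_2}K(x,y)f(y)e(Q(x)(y))\dd\mu(y)\Big|.
\end{align*}

\begin{theorem}[sharp linearised Carleson]\label{thm-lin}
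Let $X$, $\Theta$ and $K$ be as in Theorem \ref{thm-main}, and let $Q:X\to\Theta$ be a Borel function with finite range. In place of the hypothesis on $T_*$, suppose that
\begin{equation}\label{eq-hyp}
\|T_Q^\vartheta g\|_2\le2^{a^3}\|g\|_2
\end{equation}
for all $\vartheta\in\Theta$ and all bounded Borel functions $g$ with bounded support. Then $T_Q$ satisfies \eqref{eq-strong}, \eqref{eq-weak} and \eqref{eq-endpoint}, with $C$ depending only on $a$.
\end{theorem}

The linear growth in \eqref{eq-strong} as $q\to\infty$ is attained by the Hilbert transform. Our third theorem shows that the bounds near $L^1$ are attained as well.

\begin{theorem}[optimality]\label{thm-opt}
Let $X=\R$ with Lebesgue measure, let $K(x,y)=(x-y)^{-1}$ for $x\neq y$, and let $a$ be sufficiently large. There is a countable collection $\Theta$ of smooth functions such that all hypotheses of Theorem \ref{thm-main} and of \cite[Theorem 1.1]{BDJST} hold, and the following statements are true.
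\begin{enumerate}
\item[(i)] There is $c>0$ such that for every $1<q\le2$ some Borel set $F\subset[0,1]$ of positive measure satisfies
\[
\int_0^1T\one_F\dd x\ge\frac{c}{(q-1)^2}|F|^{\frac1q}.
\]
\item[(ii)] Let $\Psi:[0,\infty)\to[0,\infty)$ be convex with $\Psi(0)=0$ and $\Psi(t)=o(\Phi(t))$ as $t\to\infty$. Then there is a nonnegative $f\in L^1$, supported in $[0,1]$, with $\int\Psi(f)\dd x<\infty$ and $Tf=\infty$ almost everywhere on $[0,1]$.
\end{enumerate}
\end{theorem}

By (i), the exponent $2$ is optimal both in \eqref{eq-strong} and in the restricted estimate. Since $\int_0^1h\le\frac q{q-1}\|h\|_{q,\infty}$, the exponent $1$ in \eqref{eq-weak} is optimal too. Each function in the collection is a linear function plus one smooth step of height $\pi$.

We compare these results with earlier work. For the classical Carleson operator, the three estimates of Theorem \ref{thm-main} are known. The constants in \eqref{eq-strong} go back to Hunt \cite{Hunt}. The class $L\log L\log\log\log L$ is due to Antonov \cite{Ant}, following Sj\"olin \cite{Sjo}, and was refined by Arias de Reyna \cite{AdR}. Estimate \eqref{eq-weak} is due to Di Plinio and Fragkos \cite{DPF}. A recent preprint \cite{OAI} announces almost everywhere convergence of Fourier series on the larger class $L\log L$. We do not recover that result, and Theorem \ref{thm-opt} shows that it cannot be deduced from the axioms of \cite{BDJST}.

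In the axiomatic setting, the best bound near $L^1$ that we know of is \eqref{eq-old}. Becker, Jamneshan and Thiele \cite{BJT} used it to obtain variational estimates for $1<q<\infty$, without rates in $q$, for kernels that are regular in both variables and satisfy a cancellation condition, on spaces where $\mu(B(x,R))$ is a multiple of a power of $R$. They also verified the axioms for polynomials of bounded degree on homogeneous Lie groups, so Theorem \ref{thm-main} applies there. Estimates \eqref{eq-weak} and \eqref{eq-endpoint} appear to be new already for the polynomial Carleson operator of degree two on $\R$. For purely quadratic modulations, Fragkos, Krause and Lacey \cite{FKL} proved an $L\log L$ estimate. We do not decide whether it holds for all polynomials of a given degree.

The proofs in \cite{LiePol,ZK,BDJST} follow Fefferman \cite{Fef} and sort tiles by a density built from $Q$. We return to the idea of Carleson \cite{Car}, used for Walsh series by Billard \cite{Bil}: sort scales by the size of the local coefficients of $f$, and bound the operator pointwise outside an exceptional set. The point that makes this work in general is that a polynomial loss in the separation of frequencies costs only logarithmically many scales. Our counting argument is a $TT^*$ bootstrap of the kind familiar from Lacey and Thiele \cite{LT}. The tree estimate uses the decomposition of Fefferman and Stein \cite{FS}, as adapted to spaces of homogeneous type by Mac\'ias and Segovia \cite{MS}. The passage to \eqref{eq-endpoint} is Antonov's splitting, combined with the summation in weak $L^1$ of Stein and Weiss \cite{SW} and Kalton \cite{Kal}.

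The example builds on Kolmogorov's device \cite{Kol} of turning an oscillatory kernel into a positive one. Its closest precedent is the theorem of Lie \cite{LieKon} that a quadruple logarithm is needed for the lacunary Carleson operator, which also rests on an iterated Cantor type configuration. Bohr sets enter the lower bound of \cite{FKL} as well.

The theorems of \cite{BDJST} have explicit constants and have been verified in Lean \cite{Lean}. We do not track the dependence on $a$, and the present proofs have not been formalised.

\section{Proof of Sharp Metric Space Carleson, overview}\label{sec-overview}

Theorem \ref{thm-main} follows from Theorem \ref{thm-lin}. Indeed, closed balls in $X$ are compact, so $\Theta$ has a countable subset that is dense for locally uniform convergence. Restricting the supremum in $T$ to this subset does not change $Tf$. By monotone convergence, we may restrict it further to a finite set. If $Q(x)$ is the first maximiser in that set, the restricted operator applied to $f$ equals $T_Qf$. Hypothesis \eqref{eq-hyp} holds because $T_Q^\vartheta g\le T_*g$.

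The proof of Theorem \ref{thm-lin} has two main components. Proposition \ref{prop-tops} selects a small set of tiles that accounts for all large coefficients of $f$. Proposition \ref{prop-tree} bounds a singular integral over a range of scales on which the coefficients are small. They combine to the level set estimate of Proposition \ref{prop-level}, from which the theorem follows by extrapolation. All shared definitions are given in this section, and each proposition is proved in a section of its own. The proof of Theorem \ref{thm-opt} in Section \ref{sec-opt} is independent of the rest.

\subsection{Notation and preliminary reductions}

Until Section \ref{sec-opt} we work under the hypotheses of Theorem \ref{thm-lin}. Constants $C$, and the constants implicit in $\lesssim$, depend only on $a$. We write $B_s(x)=B(x,2^s)$ for $s\in\Z$. From \eqref{eq-growth} we obtain
\begin{equation}\label{eq-decay}
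d_{B_s(x)}\le2^{1-(s'-s)/a}\,d_{B_{s'}(x)},\qquad s\le s'.
\end{equation}

We use standard facts about doubling spaces, see \cite{Hei}. Balls have positive finite measure, and a ball of radius $R$ contains at most $C(R/r)^a$ points at mutual distance at least $r$, for $r\le R$. Every family of balls with bounded radii has a countable disjoint subfamily whose five-fold dilates cover its union. The uncentred Hardy--Littlewood maximal operator $M$ is of weak type $(1,1)$, and $\|Mh\|_{p'}\lesssim p\|h\|_{p'}$ for $p\ge2$ and $p'=p/(p-1)$.

If $f_j=f\one_{B(o,j)}\one_{\{|f|\le j\}}$ for a fixed $o\in X$, then $T_Qf\le\liminf_jT_Qf_j$. By Fatou's lemma, it suffices to prove Theorem \ref{thm-lin} for bounded Borel functions $f$ with bounded support.

For a ball $B$ of radius $R$, let $\cF(B)$ be the set of $\varphi:X\to\C$ that vanish outside $B$ and satisfy
\[
|\varphi(y)|\le1,\qquad|\varphi(y)-\varphi(y')|\le(\rho(y,y')/R)^{1/a}\qquad\text{for all }y,y'\in X.
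\]
The coefficient of a function $F$ on $B$ is
\[
A(F,B)=\sup_{\varphi\in\cF(B)}\frac1{\mu(B)}\Big|\int F\varphi\dd\mu\Big|.
\]

Let $\psi$ be the continuous function that vanishes outside $[\frac14,1]$, equals $1$ at $\frac12$, and is affine on $[\frac14,\frac12]$ and on $[\frac12,1]$. Then $\sum_s\psi(2^{-s}t)=1$ for $t>0$. Define
\[
K_s(x,y)=K(x,y)\psi(2^{-s}\rho(x,y)),\qquad T_sF(x)=\int K_s(x,y)F(y)\dd\mu(y).
\]
We have
\begin{equation}\label{eq-Ks}
\mu(B_s(x))K_s(x,\cdot)\in C\cF(B_s(x)).
\end{equation}
The size bound follows from \eqref{eq-kernel} and doubling, and it implies the H\"older bound when $\rho(y,y')\ge2^{s-3}$. If $\rho(y,y')<2^{s-3}$ and, say, $K_s(x,y)\ne0$, then $2\rho(y,y')\le\rho(x,y)$. In this case we use \eqref{eq-kernel} and the Lipschitz continuity of $\psi$. As a consequence of \eqref{eq-Ks},
\begin{equation}\label{eq-single}
|T_sF(x)|\lesssim A(F,B_s(x))\le MF(x).
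\end{equation}
If $R_1\le R_2$ and $2^{\sigma_i-1}\le R_i<2^{\sigma_i}$ for $i=1,2$, then
\begin{equation}\label{eq-trunc}
\Big|\int_{R_1<\rho(x,y)<R_2}K(x,y)F(y)\dd\mu(y)-\sum_{s=\sigma_1}^{\sigma_2}T_sF(x)\Big|\lesssim MF(x),
\end{equation}
since the two cutoffs agree outside the annuli $2^{\sigma_i-2}<\rho(x,y)<2^{\sigma_i}$.

\subsection{Tops and trees}

Fix an integer $S\ge1$. No constant will depend on it. A \emph{tile} is a triple $\fu=(x_\fu,s_\fu,\vartheta_\fu)$ with $x_\fu\in X$, an integer $s_\fu\in[-S,S]$, and $\vartheta_\fu\in Q(X)$. We write $B_\fu=B_{s_\fu}(x_\fu)$. The \emph{size} of $\fu$ with respect to $f$ is $A(e(\vartheta_\fu)f,B_\fu)$. We say that $\fu$ \emph{$W$-captures} the tile $(x,s,\vartheta)$ if
\begin{equation}\label{eq-capture}
s\le s_\fu,\qquad x\in2B_\fu,\qquad d_{B_s(x)}(\vartheta,\vartheta_\fu)\le W.
\end{equation}

\begin{proposition}[top selection]\label{prop-tops}
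There is $C_0\ge1$, depending only on $a$, such that the following holds. Let $N\ge2$ and $0<\delta\le1$, and set $W=(C_0N/\delta)^{4a^2}$. For every Borel function $f$ with bounded support and $|f|\le N$, there is a finite set $\fU$ of tiles with
\[
\sum_{\fu\in\fU}\mu(B_\fu)\le2\delta^{-2}\|f\|_2^2
\]
such that every tile of size greater than $\delta$ is $W$-captured by an element of $\fU$.
\end{proposition}

We prove this in Section \ref{sec-tops}. The next proposition, proved in Section \ref{sec-tree}, is the only place where \eqref{eq-hyp} is used.

\begin{proposition}[tree operator]\label{prop-tree}
Let $\fu$ be a tile, $F$ a bounded Borel function, $\delta>0$ and $v\ge1$. There is a Borel set $E$ with $\mu(E)\lesssim e^{-v}\mu(B_\fu)$ and the following property. If $x\in2B_\fu\setminus E$ and $-S\le\sigma_1\le\sigma_2\le s_\fu$ satisfy $2^{\sigma_2}\le R_Q(\vartheta_\fu,x)$ and
\begin{equation}\label{eq-small}
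A(F,B_s(x))\le\delta\qquad\text{for all }\sigma_1\le s\le s_\fu,
\end{equation}
then
\[
\Big|\sum_{s=\sigma_1}^{\sigma_2}T_sF(x)\Big|\lesssim v\delta.
\]
\end{proposition}

\subsection{The level set estimate}

In Section \ref{sec-level} we apply the last two propositions for all dyadic values of $\delta$ and obtain the following estimate.

\begin{proposition}[level set]\label{prop-level}
Let $N\ge2$ and $v\ge1$. For every Borel function $f$ with bounded support and $|f|\le N$,
\[
\mu\{Mf\le1,\ T_Qf>C(v+\log N)\}\lesssim e^{-v}\|f\|_2^2.
\]
\end{proposition}

Theorem \ref{thm-lin} is deduced from this in Section \ref{sec-extra}, using only sublinearity of $T_Q$ and the weak type bound for $M$.

\subsection{Cancellation for H\"older test functions}

The selection of tops requires \eqref{eq-cancel} for functions in $\cF(B)$. A version of this appears in \cite{BDJST}, following \cite{ZK}. We include a short proof in Section \ref{sec-vdc}.

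\begin{proposition}[H\"older van der Corput]\label{prop-vdc}
Let $\gamma=1/(2a^2)$. For every ball $B$, every $\varphi\in\cF(B)$ and all $\vartheta,\theta\in\Theta$,
\[
\Big|\int e(\vartheta-\theta)\varphi\dd\mu\Big|\lesssim\mu(B)(1+d_B(\vartheta,\theta))^{-\gamma}.
\]
\end{proposition}

\section{Proof of the Top Selection Proposition}\label{sec-tops}

\subsection{The selection}

Call a tile $(x,s,\vartheta)$ \emph{available} if its size exceeds $\delta$ and no tile $\fu$ selected so far satisfies
\[
B_s(x)\cap B_\fu\ne\emptyset\qquad\text{and}\qquad d_{B_s(x)}(\vartheta,\vartheta_\fu)\le W.
\]
As long as there are available tiles, select one of maximal scale. The scales of the selected tiles do not increase.

The process terminates. Selected tiles with the same modulation function have disjoint balls. These balls meet the support of $f$ and have radii in $[2^{-S},2^S]$, so there are finitely many of them. Moreover, $Q(X)$ is finite.

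Let $\fU$ be the set of selected tiles. A tile $(x,s,\vartheta)$ of size greater than $\delta$ ceases to be available when some $\fu$ is selected. By maximality of the scale, $s_\fu\ge s$. As $B_s(x)$ meets $B_\fu$, we have $x\in2B_\fu$. Hence $\fu$ $W$-captures the tile.

\subsection{The counting estimate}

We may assume that $\fU$ is nonempty. Denote the balls and modulation functions of the selected tiles by $D_i$ and $\vartheta_i$, in the order of selection. Choose $\varphi_i\in\cF(D_i)$ such that $\phi_i=e(\vartheta_i)\varphi_i$ satisfies
\begin{equation}\label{eq-large}
\int f\phi_i\dd\mu>\delta\mu(D_i).
\end{equation}
Let $\mathcal N(i)$ be the set of $j\ge i$ with $D_j\cap D_i\ne\emptyset$, and let
\[
\Gamma=\max_i\frac1{\mu(D_i)}\sum_{j\in\mathcal N(i)}\mu(D_j)<\infty.
\]
If $j\in\mathcal N(i)$ and $j\ne i$, then $\varphi_i\overline{\varphi_j}\in2\cF(D_j)$, and $d_{D_j}(\vartheta_i,\vartheta_j)>W$ by the selection rule. Proposition \ref{prop-vdc} gives a constant $C_1\ge1$ with
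\[
\Big|\int\phi_i\overline{\phi_j}\dd\mu\Big|\le C_1W^{-\gamma}\mu(D_j).
\]
Set $\varepsilon=2C_1W^{-\gamma}$. Expanding the square, we obtain for every set $I$ of indices
\[
\Big\|\sum_{i\in I}\phi_i\Big\|_2^2\le(1+\varepsilon\Gamma)\sum_{i\in I}\mu(D_i).
\]
Summing \eqref{eq-large} over $I$ and applying Cauchy--Schwarz now yields
\begin{equation}\label{eq-bessel}
\sum_{i\in I}\mu(D_i)\le\delta^{-2}(1+\varepsilon\Gamma)\int_{\bigcup_{i\in I}D_i}|f|^2\dd\mu.
\end{equation}

We first apply \eqref{eq-bessel} with $I=\mathcal N(i)$. The corresponding balls lie in $3D_i$ and $|f|\le N$, so
\[
\Gamma\le4^aN^2\delta^{-2}(1+\varepsilon\Gamma).
\]
Choose $C_0$ by $C_0^2=4^{a+1}C_1$. Since $W^\gamma=(C_0N/\delta)^2$, we have $4^aN^2\delta^{-2}\varepsilon=\frac12$. Therefore $\varepsilon\Gamma\le\frac12(1+\varepsilon\Gamma)$, that is, $\varepsilon\Gamma\le1$. Applying \eqref{eq-bessel} to the set of all indices completes the proof of Proposition \ref{prop-tops}.

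\section{Proof of the Tree Operator Proposition}\label{sec-tree}

Dividing $F$ by $\delta$, we assume $\delta=1$. We will replace $F$ by a function $g$ with $|g|\lesssim1$, and show that both the operator applied to $g$ and the error are exponentially integrable.

\subsection{The non-tangential operator on bounded functions}

\begin{lemma}[exponential integrability]\label{lem-exp}
Let $\vartheta\in\Theta$ and $v\ge1$. If $g$ is a Borel function with bounded support and $|g|\le1$, then
\[
\mu\{T_Q^\vartheta g>Cv\}\le e^{-v}\|g\|_2^2.
\]
\end{lemma}

\begin{proof}
This is a good $\lambda$ argument as in \cite{CF}. Write $U=T_Q^\vartheta$. The sets $\Omega_\lambda=\{Ug>\lambda\}$ are open, because the condition $\rho(x,x')<R_1$ is open in $x$. Let $\lambda\ge\lambda_0:=2^{a^3+1}$. By \eqref{eq-hyp},
\begin{equation}\label{eq-start}
\mu(\Omega_\lambda)\le\tfrac14\|g\|_2^2<\mu(X),
\end{equation}
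so $\Omega_\lambda\ne X$. For $z\in\Omega_\lambda$, let $r=\rho(z,X\setminus\Omega_\lambda)$ and $B=B(z,r)\subset\Omega_\lambda$. We claim that
\begin{equation}\label{eq-local}
Ug(x)\le\lambda+C+U(g\one_{14B})(x),\qquad x\in5B.
\end{equation}

Pick $w\notin\Omega_\lambda$ with $\rho(z,w)<2r$. Consider an integral in the definition of $Ug(x)$, with parameters $x',R_1,R_2$, and put $R=R_1+7r$. Then $\rho(w,x')<R$, so the part with $\rho(x',y)>R$ has modulus at most $Ug(w)\le\lambda$. If $R_1\ge r$, then $R\le8R_1$, and the remaining part is $O(1)$ by \eqref{eq-kernel} and doubling. If $R_1<r$, the part with $\rho(x',y)=R$ is $O(1)$ for the same reason. The part with $\rho(x',y)<R$ then involves only points $y\in14B$, so it is bounded by $U(g\one_{14B})(x)$. This proves \eqref{eq-local}.

By \eqref{eq-local}, \eqref{eq-hyp} and Chebyshev's inequality,
\[
\mu(5B\cap\Omega_{\lambda+C+t})\lesssim t^{-2}\mu(B),\qquad t>0.
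\]
For $z$ in a bounded subset of $\Omega_\lambda$ the radii $r$ are bounded. Such a subset is therefore covered by the five-fold dilates of a disjoint family of these balls. Summing over the family, exhausting $\Omega_\lambda$ and taking $t$ large, we find a constant $C'$ with
\[
\mu(\Omega_{\lambda+C'})\le e^{-1}\mu(\Omega_\lambda),\qquad\lambda\ge\lambda_0.
\]
Iterating this $\lceil v\rceil$ times and using \eqref{eq-start} proves the lemma.
\end{proof}

\subsection{A partition of unity}

Let $\mathcal G$ be the set of pairs $(x,\sigma_1)$ with $x\in2B_\fu$ and $-S\le\sigma_1\le s_\fu$ for which \eqref{eq-small} holds. We may assume that it is nonempty. Define
\[
\ell(y)=\inf_{(x,\sigma)\in\mathcal G}\big(2^\sigma+\rho(x,y)\big),\qquad Y=\{y:\ell(y)\le2^{s_\fu-3}\}.
\]
The function $\ell$ is $1$-Lipschitz and at least $2^{-S}$, and $Y$ is bounded. Choose a maximal family of points $y_i\in Y$ such that, with $r_i=\ell(y_i)$,
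\[
\rho(y_i,y_j)\ge\tfrac14\min\{r_i,r_j\},\qquad i\ne j.
\]
This family is finite, and by maximality the balls $B(y_i,r_i/4)$ cover $Y$.

Let $D_i=B(y_i,r_i/2)$. These balls lie in $3B_\fu$, and $r_i/2\le\ell\le3r_i/2$ on $D_i$. If $D_j$ meets $D_i$, then $r_i/3\le r_j\le3r_i$. The centres of all such $D_j$ lie in $B(y_i,2r_i)$ and are $r_i/12$-separated, so there are at most $C$ of them. Set
\[
\eta_i(y)=\min\{1,(2-4\rho(y,y_i)/r_i)_+\},\qquad\chi_i=\frac{\eta_i}{\max\{1,\sum_j\eta_j\}}.
\]
Then $\sum_i\chi_i=1$ on $Y$. Each $\chi_i$ takes values in $[0,1]$, vanishes outside $D_i$, is $C/r_i$-Lipschitz on $X$, and satisfies $\int\chi_i\dd\mu\gtrsim\mu(D_i)$. In particular, $\chi_i\in C\cF(D_i)$.

\begin{lemma}[small coefficients]\label{lem-coeff}
For every $i$ we have $A(F,D_i)\lesssim1$.
\end{lemma}

\begin{proof}
Choose $(x,\sigma)\in\mathcal G$ with $2^\sigma+\rho(x,y_i)<2r_i$, and $s$ with $4r_i\le2^s<8r_i$. Then $\sigma\le s\le s_\fu$, so $A(F,B_s(x))\le1$. Moreover $D_i\subset B_s(x)$, hence $\cF(D_i)\subset16\cF(B_s(x))$. Finally, $\mu(B_s(x))\lesssim\mu(D_i)$ by doubling.
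\end{proof}

Define
\[
c_i=\frac{\int F\chi_i\dd\mu}{\int\chi_i\dd\mu},\qquad g=\sum_ic_i\chi_i.
\]
By Lemma \ref{lem-coeff}, we have $|c_i|\lesssim1$ and $|g|\lesssim\one_{3B_\fu}$.

\subsection{The error term}

The error is controlled by the Marcinkiewicz function
\[
\mathcal M=\sum_i\ \sum_{s:\,2^{s+2}\ge r_i}(2^{-s}r_i)^{1/a}\frac{\mu(D_i)}{\mu(B_{s+2}(y_i))}\one_{B_{s+2}(y_i)}.
\]

\begin{lemma}[tree error]\label{lem-error}
For $(x,\sigma)\in\mathcal G$ we have
\begin{equation}\label{eq-error}
\sum_{\sigma\le s\le s_\fu-4}|T_s(F-g)(x)|\lesssim\mathcal M(x).
\end{equation}
Moreover, $\mu\{\mathcal M>Cv\}\le e^{-v}\mu(B_\fu)$ for all $v\ge1$.
\end{lemma}

\begin{proof}
Let $\sigma\le s\le s_\fu-4$. On $B_s(x)$ we have $\ell\le2^{s+1}$, so $B_s(x)\subset Y$ and $F-g=\sum_i(F-c_i)\chi_i$ on this ball. Since $(F-c_i)\chi_i$ has integral zero,
\[
T_s(F-g)(x)=\sum_{i:\,D_i\cap B_s(x)\ne\emptyset}\int(F(y)-c_i)\chi_i(y)\big(K_s(x,y)-K_s(x,y_i)\big)\dd\mu(y).
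\]
For each $i$ in this sum, $r_i\le2^{s+2}$ and $x\in B_{s+2}(y_i)$. In particular, $\mu(B_{s+2}(y_i))\lesssim\mu(B_s(x))$. By \eqref{eq-Ks} and the properties of $\chi_i$,
\[
\chi_i\cdot\big(K_s(x,\cdot)-K_s(x,y_i)\big)\in\frac{C(2^{-s}r_i)^{1/a}}{\mu(B_s(x))}\,\cF(D_i).
\]
As $A(F-c_i,D_i)\lesssim1$ by Lemma \ref{lem-coeff}, summation in $i$ and $s$ gives \eqref{eq-error}.

For the second claim, let $h\ge0$ and $p\ge2$. Each ball $B_{s+2}(y_i)$ in the definition of $\mathcal M$ contains $D_i$. Summing the geometric series in $s$ and using the bounded overlap of the $D_i$, we obtain
\[
\int\mathcal Mh\dd\mu\lesssim\sum_i\mu(D_i)\inf_{D_i}Mh\lesssim\int_{3B_\fu}Mh\dd\mu\lesssim p\,\mu(B_\fu)^{1/p}\|h\|_{p'}.
\]
Hence $\|\mathcal M\|_p\lesssim p\,\mu(B_\fu)^{1/p}$. The claim follows from Chebyshev's inequality with $p=2v$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-tree}]
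Let
\[
E=\{\mathcal M>Cv\}\cup\{T_Q^{\vartheta_\fu}g>Cv\}.
\]
If $C$ is large enough, Lemmas \ref{lem-exp} and \ref{lem-error} give $\mu(E)\lesssim e^{-v}\mu(B_\fu)$. Let $x,\sigma_1,\sigma_2$ be as in the proposition. The scales $s>s_\fu-4$ contribute $O(1)$ by \eqref{eq-single} and \eqref{eq-small}, so we may assume $\sigma_2\le s_\fu-4$. We apply \eqref{eq-error}, and then \eqref{eq-trunc} to $g$ with $R_i=2^{\sigma_i-1}$. Since $R_2\le R_Q(\vartheta_\fu,x)$, this gives
\[
\Big|\sum_{s=\sigma_1}^{\sigma_2}T_sF(x)\Big|\lesssim\mathcal M(x)+T_Q^{\vartheta_\fu}g(x)+1\lesssim v.\qedhere
\]
\end{proof}

\section{Proof of the Level Set Proposition}\label{sec-level}

By \eqref{eq-trunc} and monotone convergence as $S\to\infty$, it suffices to find, for fixed $S$, a set $E$ with $\mu(E)\lesssim e^{-v}\|f\|_2^2$ such that
\begin{equation}\label{eq-goal}
\Big|\sum_{s=\sigma_1}^{\sigma_2}T_s(e(Q(x))f)(x)\Big|\lesssim v+\log N
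\end{equation}
whenever $x\notin E$, $Mf(x)\le1$ and $-S\le\sigma_1\le\sigma_2\le S$.

\subsection{The exceptional set}

For $n\ge1$, let $\fU_n$ and $W_n=(2^nC_0N)^{4a^2}$ be given by Proposition \ref{prop-tops} with $\delta=2^{-n}$. For each $\fu\in\fU_n$, apply Proposition \ref{prop-tree} with $F=e(\vartheta_\fu)f$, with $\delta=2^{1-n}$, and with $v+2n$ in place of $v$. Let $E$ be the union of the resulting sets over all $n$ and $\fu$. Since $e^2>4$,
\[
\mu(E)\lesssim\sum_{n\ge1}e^{-v-2n}\,4^n\|f\|_2^2\lesssim e^{-v}\|f\|_2^2.
\]

\subsection{Organization of the scales}

Fix $x\notin E$ with $Mf(x)\le1$. Write $\theta=Q(x)$ and $d_s=d_{B_s(x)}$. For $n\ge1$, let $t_n$ be the largest $s\in[-S,S]$ such that $(x,s,\theta)$ is $W_n$-captured by an element of $\fU_n$. Set $t_n=-S-1$ if there is no such $s$, and set $t_0=-S-1$. For every $n\ge0$,
\begin{equation}\label{eq-above}
A(e(\theta)f,B_s(x))\le2^{-n}\qquad\text{if }t_n<s\le S.
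\end{equation}
For $n\ge1$ this follows from Proposition \ref{prop-tops}, and for $n=0$ from $Mf(x)\le1$.

\begin{lemma}[one layer]\label{lem-layer}
If $n\ge1$ and $t_{n-1}<\sigma_1\le\sigma_2\le t_n$, then
\[
\Big|\sum_{s=\sigma_1}^{\sigma_2}T_s(e(\theta)f)(x)\Big|\lesssim2^{-n}(v+n+\log N).
\]
\end{lemma}

\begin{proof}
Let $m$ be the least integer with
\begin{equation}\label{eq-m}
2^{1-m/a}W_n\le2^{-n}.
\end{equation}
Then $1\le m\lesssim n+\log N$. By \eqref{eq-single} and \eqref{eq-above}, each term of the sum is $O(2^{-n})$. We may therefore discard the $m$ smallest and the $m$ largest scales, and assume
\[
t_{n-1}+m<\sigma_1\le\sigma_2\le t_n-m.
\]

Choose $\fu\in\fU_n$ that $W_n$-captures $(x,t_n,\theta)$, and put $\vartheta=\vartheta_\fu$. Then $x\in2B_\fu$ and $t_n\le s_\fu$. By \eqref{eq-decay} and \eqref{eq-m},
\begin{equation}\label{eq-close}
d_s(\theta,\vartheta)\le2^{-n}2^{-(t_n-m-s)/a},\qquad s\le t_n-m.
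\end{equation}
In particular, $2^{\sigma_2}\le R_Q(\vartheta,x)$. Let $\zeta=e(\theta(x)-\vartheta(x))$. By \eqref{eq-osc}, we have $|e(\theta)-\zeta e(\vartheta)|\le d_s(\theta,\vartheta)$ on $B_s(x)$. With \eqref{eq-Ks} and \eqref{eq-close}, this gives
\begin{equation}\label{eq-replace}
\sum_{s=\sigma_1}^{\sigma_2}|T_s(e(\theta)f)(x)-\zeta T_s(e(\vartheta)f)(x)|\lesssim2^{-n}Mf(x)\le2^{-n}.
\end{equation}

We claim that the coefficients for $\vartheta$ are small all the way up to the scale of $\fu$:
\begin{equation}\label{eq-claim}
A(e(\vartheta)f,B_s(x))\le2^{1-n}\qquad\text{for all }\sigma_1\le s\le s_\fu.
\end{equation}
For $n=1$ this follows from $Mf(x)\le1$. Let $n\ge2$, and suppose that \eqref{eq-claim} fails for some $s$. Then $(x,s,\vartheta)$ is $W_{n-1}$-captured by some $\fu'\in\fU_{n-1}$. Let $s'=\sigma_1-m$, so that $t_{n-1}<s'\le s-m$, and in particular $s'\ge-S$. By \eqref{eq-close}, \eqref{eq-decay} and \eqref{eq-m},
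\[
d_{s'}(\theta,\vartheta_{\fu'})\le d_{s'}(\theta,\vartheta)+d_{s'}(\vartheta,\vartheta_{\fu'})\le2^{-n}+2^{1-m/a}W_{n-1}\le1\le W_{n-1}.
\]
As $s'\le s_{\fu'}$ and $x\in2B_{\fu'}$, the tile $\fu'$ also $W_{n-1}$-captures $(x,s',\theta)$. This contradicts $s'>t_{n-1}$ and proves \eqref{eq-claim}.

All conditions of Proposition \ref{prop-tree} are now verified. Since $x\notin E$,
\[
\Big|\sum_{s=\sigma_1}^{\sigma_2}T_s(e(\vartheta)f)(x)\Big|\lesssim2^{-n}(v+n).
\]
Together with \eqref{eq-replace}, this proves the lemma.
\end{proof}

We turn to \eqref{eq-goal}. If $s>t_n$ for all $n$, then $T_s(e(\theta)f)(x)=0$ by \eqref{eq-above} and \eqref{eq-single}. Assign every other $s\in[\sigma_1,\sigma_2]$ to the least $n\ge1$ with $s\le t_n$. The scales assigned to $n$ form an interval of integers in $(t_{n-1},t_n]$. By Lemma \ref{lem-layer}, the left side of \eqref{eq-goal} is at most
\[
C\sum_{n\ge1}2^{-n}(v+n+\log N)\lesssim v+\log N.
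\]
This completes the proof of Proposition \ref{prop-level}.

\section{Extrapolation from the level set estimate}\label{sec-extra}

We prove Theorem \ref{thm-lin}. Throughout this section, $f$ is a bounded Borel function with bounded support.

\subsection{Distributional estimates}

\begin{lemma}[bounded functions]\label{lem-bounded}
Let $H>0$ and $|f|\le H$. For all $v\ge1$ and $\lambda>0$,
\begin{align}
\mu\{T_Qf>CHv\}&\lesssim e^{-v}\mu\{f\ne0\},\label{eq-exp}\\
\mu\{T_Qf>\lambda\}&\lesssim\lambda^{-1}\log(e+H/\lambda)\|f\|_1.\label{eq-log}
\end{align}
\end{lemma}

\begin{proof}
For \eqref{eq-exp}, apply Proposition \ref{prop-level} to $f/H$ with $N=2$.

For \eqref{eq-log}, we may assume $\lambda=1$. Let $L=\log(e+H)$ and $b\ge1$. Apply Proposition \ref{prop-level} to $bLf$ with $N=bLe^L$ and $v=\log N$. Since $\log N\le(2+\log b)L$, we can fix $b$, depending only on $a$, so that $C(v+\log N)\le bL$. Then
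\[
\mu\{T_Qf>1\}\le\mu\{M(bLf)>1\}+CN^{-1}\|bLf\|_2^2\lesssim L\|f\|_1.\qedhere
\]
\end{proof}

\begin{lemma}[two exponents]\label{lem-two}
For $1<p\le2$ and $r\ge1$,
\[
\mu\Big\{T_Qf>C\Big(r+\frac1{p-1}\Big)\Big\}\lesssim\int_{|f|\le1}|f|^r\dd\mu+\int_{|f|>1}|f|^p\dd\mu.
\]
\end{lemma}

\begin{proof}
For $j\ge0$, let $g_j$ be the restriction of $f$ to $\{2^{-j-1}<|f|\le2^{-j}\}$. By \eqref{eq-exp},
\[
\mu\{T_Qg_j>C2^{-j}(j+1)r\}\lesssim e^{-(j+1)r}\mu\{g_j\ne0\}\le\|g_j\|_r^r.
\]
Let $H_0=1$ and $H_k=\exp(2^k/(p-1))$ for $k\ge1$, and let $f_k$ be the restriction of $f$ to $\{H_{k-1}<|f|\le H_k\}$. By \eqref{eq-log},
\[
\mu\Big\{T_Qf_k>\frac1{k^2(p-1)}\Big\}\lesssim k^22^k\|f_k\|_1\le k^22^kH_{k-1}^{-(p-1)}\|f_k\|_p^p\lesssim\|f_k\|_p^p.
\]
By dominated convergence, $T_Qf\le\sum_jT_Qg_j+\sum_kT_Qf_k$. Adding the thresholds and the measures proves the lemma.
\end{proof}

\subsection{The three bounds}

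Estimate \eqref{eq-weak} follows from Lemma \ref{lem-two} with $p=r=q$ and homogeneity.

For \eqref{eq-strong}, take $p=\min\{2,(q+1)/2\}$ and $r=q+1$, and let $b=C(r+1/(p-1))$ be the threshold in Lemma \ref{lem-two}. Applying the lemma to $f/t$ and integrating in $t$, we obtain
\[
\|T_Qf\|_q^q=qb^q\int_0^\infty t^{q-1}\mu\{T_Qf>bt\}\dd t\lesssim qb^q\Big(\frac1{r-q}+\frac1{q-p}\Big)\|f\|_q^q.
\]
With $q'=q/(q-1)$, we have $b\lesssim qq'$ and $1/(q-p)\le2q'$. Taking $q$-th roots gives $\|T_Qf\|_q\lesssim q(q')^2\|f\|_q$, which is \eqref{eq-strong}.

For \eqref{eq-endpoint}, note that $\Phi(2t)\lesssim\Phi(t)$. By homogeneity, it suffices to show
\begin{equation}\label{eq-endgoal}
\mu\{T_Qf>C\}\lesssim\int\Phi(|f|)\dd\mu.
\end{equation}
Since $\Phi(t)\ge t$, Lemma \ref{lem-two} with $r=1$ and $p=2$ handles the restriction of $f$ to $\{|f|\le1\}$. Split the rest into the functions $f_k$ from the proof of that lemma, with $p=2$. By \eqref{eq-log},
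\begin{equation}\label{eq-fk}
\mu\{T_Qf_k>\lambda\}\lesssim\lambda^{-1}2^k\|f_k\|_1,\qquad\lambda\ge k^{-2}.
\end{equation}
Hence $E=\bigcup_k\{T_Qf_k>1\}$ has measure at most $C\sum_k2^k\|f_k\|_1$. Outside $E$ we have $T_Qf_k\le k^{-2}+h_k$, where $h_k=(\min\{T_Qf_k,1\}-k^{-2})_+$. Using \eqref{eq-fk} again,
\[
\int h_k\dd\mu=\int_{k^{-2}}^1\mu\{T_Qf_k>\lambda\}\dd\lambda\lesssim2^k\log(k+1)\|f_k\|_1.
\]
Chebyshev's inequality for $\sum_kh_k$ now gives
\[
\mu\Big\{\sum_kT_Qf_k>3\Big\}\lesssim\sum_k2^k\log(k+1)\|f_k\|_1.
\]
Since $2^k\log(k+1)t\lesssim\Phi(t)$ for $t>H_{k-1}$, this proves \eqref{eq-endgoal} and completes the proof of Theorem \ref{thm-lin}.

\section{Proof of the H\"older van der Corput Proposition}\label{sec-vdc}

Splitting $\varphi$ into four parts, we may assume $0\le\varphi\le1$. Let $R$ be the radius of $B$, let $0<t\le1$, and define
\[
\varphi_1(y)=\inf_{z\in X}\Big(\varphi(z)+\frac{\rho(y,z)}{tR}\Big),\qquad\varphi_2=(\varphi_1-t)_+.
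\]
Considering the cases $\rho(y,z)\ge tR$ and $\rho(y,z)<tR$ separately, we see that $\varphi-t^{1/a}\le\varphi_1\le\varphi$. Hence $0\le\varphi-\varphi_2\le2t^{1/a}\one_B$. The function $\varphi_2$ is Lipschitz with constant $1/(tR)$, and its support lies in $\{\varphi_1\ge t\}\subset B$. Thus $\|\varphi_2\|_{\Lip(B)}\le2/t$. By \eqref{eq-cancel},
\[
\Big|\int e(\vartheta-\theta)\varphi\dd\mu\Big|\lesssim\mu(B)\Big(t^{1/a}+t^{-1}(1+d_B(\vartheta,\theta))^{-1/a}\Big).
\]
The choice $t=(1+d_B(\vartheta,\theta))^{-1/(2a)}$ proves Proposition \ref{prop-vdc}.

\section{Proof of the Optimality Theorem}\label{sec-opt}

In this section all constants are absolute. We construct functions of height $2^{O(L)}$ and integral $1/L$ on which $T$ dominates a random variable with truncated St.~Petersburg distribution. One such function gives (i). A sum of many, with independent random variables, gives (ii).

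\subsection{Kernels with many large Fourier coefficients}

For a $1$-periodic function $P$ and $t\in\Z$, write $\widehat P(t)=\int_0^1P(z)e(2\pi tz)\dd z$.

\begin{lemma}[Bohr kernel]\label{lem-bohr}
Let $\mathcal T\subset\Z$ be a union of $J$ blocks, each consisting of at most $H$ consecutive integers. There is a $1$-periodic function $P$ with $0\le P\le12^{J+1}H$ and $\widehat P(0)=1$, such that $\widehat P\ge0$ on $\Z$ and $\widehat P\ge\frac12$ on $\mathcal T$.
\end{lemma}

\begin{proof}
Let $\tau_1,\dots,\tau_J$ be the least elements of the blocks. Classify the points $z\in\R/\Z$ according to which of $12H$ equal arcs contains $z$, and which of $12$ equal arcs contains each $\tau_jz$. Some class $Z$ has measure at least $12^{-J-1}/H$. Let $P=|Z|^{-2}\one_Z*\one_{-Z}$. Then $0\le P\le1/|Z|$ and $\widehat P=|Z|^{-2}|\widehat{\one_Z}|^2$. If $P(z)\ne0$ and $t\in\mathcal T$, then $z\in Z-Z$, so $tz$ is within $\frac1{12}+\frac1{12}$ of an integer and $\cos(2\pi tz)\ge\frac12$. Hence $\widehat P(t)\ge\frac12$.
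\end{proof}

\subsection{The building block}

Fix a smooth real function $\beta$ that equals $0$ on $(-\infty,0]$ and $\pi$ on $[1,\infty)$. Suppose that we are given a finite partition of $[0,1)$ into half-open dyadic intervals $\omega$, distinct positive integers $t_\omega$, and a number $\Delta>0$. Define
\[
\beta_\omega(y)=\beta\Big(\frac{y-\inf\omega}{|\omega|}\Big),\qquad\vartheta_\omega(y)=2\pi\Delta t_\omega y+\beta_\omega(y).
\]
For $x\in\omega$, define the linear functional
\begin{equation}\label{eq-Lambda}
\Lambda_xh=\int_{|\omega|<|x-y|<1}\frac{h(y)e(\vartheta_\omega(y))}{x-y}\dd y=\int_{|\omega|<|x-y|<1}\frac{h(y)e(2\pi\Delta t_\omega y)}{|x-y|}\dd y.
\end{equation}
The second equality holds because $e(\beta_\omega(y))$ is the sign of $x-y$ on the domain of integration. If $\vartheta_\omega\in\Theta$, then $Th(x)\ge|\Lambda_xh|$.

\begin{lemma}[building block]\label{lem-block}
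Let $J\ge4$ and $n\ge1$ be integers, and let $L_k=J(4J)^{n-k}$ for $1\le k\le n$. There are a partition and integers $t_\omega$ as above, and functions $Y_1,\dots,Y_n$ on $[0,1)$, with the following properties.

The $Y_k$ are independent. Each takes the value $2^j$ on a set of measure $2^{-j-1}$ for $0\le j<J$, and vanishes elsewhere.

For every sufficiently large power of two $\Delta$, there are nonnegative functions $f_1,\dots,f_n$ that vanish outside $[0,1)$ and satisfy
\begin{equation}\label{eq-norms}
\|f_k\|_1=1/L_k,\qquad\|f_k\|_\infty\le2^{8L_k}/L_k,
\end{equation}
and
\begin{equation}\label{eq-lower}
|\Lambda_x(f_1+\dots+f_n)|\ge\tfrac18\big(Y_1(x)+\dots+Y_n(x)\big),\qquad x\in[0,1).
\end{equation}
\end{lemma}

\begin{proof}
\emph{The partition.} Let $N_k=2^{L_k}$. Stage $k$ of the construction acts on an interval $I$ as follows. Declare $I$ a \emph{node} of generation $0$. Cut each node $U$ of generation $j<J$ into $2N_k$ equal intervals, and declare these alternately nodes of generation $j+1$ and \emph{exits} of $U$. The nodes of generation $J$ are called \emph{survivors}. The exits and survivors are the \emph{cells} of stage $k$. They partition $I$, and there are at most $3N_k^J\le2^{2JL_k}$ of them. Apply stage $1$ to $[0,1)$, and stage $k+1$ to every cell of stage $k$. The intervals $\omega$ are the cells of stage $n$. Since $\sum_{k'>k}2JL_{k'}\le L_k$, each cell of stage $k$ contains at most $N_k$ of the $\omega$.

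Set $Y_k=2^j$ on the exits of the stage $k$ nodes of generation $j$, and $Y_k=0$ on the stage $k$ survivors. Within each interval to which stage $k$ is applied, $Y_k$ has the stated distribution and $Y_1,\dots,Y_{k-1}$ are constant. Thus the $Y_k$ are independent.

\emph{The integers $t_\omega$.} For a stage $k$ node $U$ of generation less than $J$, let $\mathcal E(U)$ be the set of $\omega$ that lie in an exit of $U$. It has at most $N_k^2$ elements. Different nodes of the same stage give disjoint sets. A node $U'$ of a later stage lies in a single cell of stage $k$, so $\mathcal E(U')$ is contained in $\mathcal E(U)$ or disjoint from it. Any two of these sets are therefore nested or disjoint. Hence we can number the $\omega$ by integers $t_\omega=1,2,\dots$ so that every $\mathcal E(U)$ receives consecutive numbers.

\emph{The functions $f_k$.} A stage $k$ survivor $V$ has ancestors $U_0,\dots,U_{J-1}$ among the nodes of the same stage. Let $P_V$ be given by Lemma \ref{lem-bohr} with $H=N_k^2$ and
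\[
\mathcal T=\{t_\omega:\omega\in\mathcal E(U_0)\cup\dots\cup\mathcal E(U_{J-1})\}.
\]
Define
\[
f_k(y)=\frac{2^J}{L_k}\sum_V\one_V(y)P_V(\Delta y),
\]
where the sum is over the stage $k$ survivors. These have total measure $2^{-J}$. If $\Delta$ is a large power of two, every $\Delta|V|$ is an integer, so $\|f_k\|_1=1/L_k$. Also, $L_kf_k\le2^J12^{J+1}N_k^2\le2^{8L_k}$, because $4\le J\le L_k$. This proves \eqref{eq-norms}.

\emph{The lower bound.} Let $x\in\omega$. The periodic function $P_V(z)e(2\pi t_\omega z)-\widehat{P_V}(t_\omega)$ has mean zero and hence a bounded primitive. Integrating by parts in \eqref{eq-Lambda}, we obtain
\begin{equation}\label{eq-limit}
\Lambda_xf_k=\frac{2^J}{L_k}\sum_V\widehat{P_V}(t_\omega)\int_{y\in V,\ |x-y|>|\omega|}\frac{\mathrm{d}y}{|x-y|}+o(1)
\end{equation}
as $\Delta\to\infty$, uniformly in $x$. All terms of the sum are nonnegative.

Suppose that $Y_k(x)=2^j$. Then $x$ lies in an exit of a stage $k$ node $U$ of generation $j$, and $\widehat{P_V}(t_\omega)\ge\frac12$ for all stage $k$ survivors $V\subset U$. Let $l=|U|/(2N_k)\ge|\omega|$. On one side of $x$, the node $U$ contains at least $N_k/2$ nodes of generation $j+1$. For $i\ge2$, the $i$-th nearest of these lies at distance between $2l$ and $2il$ from $x$, and its survivors have total measure $2^{j+1-J}l$. The main term in \eqref{eq-limit} is therefore at least
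\[
\frac{2^J}{2L_k}\sum_{i=2}^{N_k/2}\frac{2^{j+1-J}l}{2il}\ge\frac{2^j}{2L_k}\log\frac{N_k}4\ge\frac{2^j}6.
\]
Thus the main term is at least $Y_k(x)/6$ for every $x$. Take $\Delta$ so large that the $n$ errors add up to at most $1/24$. As $\sum_kY_k(x)$ is either zero or at least one, \eqref{eq-lower} follows.
\end{proof}

\subsection{Verification of the axioms}

Enumerate all pairs $(J,n)$ with $J\ge4$ and $n\ge1$, and apply Lemma \ref{lem-block} to them in turn. For each pair, choose $\Delta$ larger than all the numbers $\|\beta_\omega''\|_1$ of that pair, and larger than all the slopes $2\pi\Delta t_\omega$ of the earlier pairs. Let $\Theta$ be the collection of all resulting functions $\vartheta_\omega$.

Let $\vartheta\ne\theta$ be in $\Theta$, let $\nu$ be the distance between their slopes, and let $\phi=\vartheta-\theta$. If $\Delta$ is the larger of the two associated parameters, then $\nu\ge(2\pi-1)\Delta$ and $\|\phi''\|_1\le2\Delta$. Since $|\phi'|=\nu$ on $(-\infty,0)$, we obtain
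\begin{equation}\label{eq-phase}
\|\phi''\|_1\le\nu/2,\qquad\nu/2\le|\phi'|\le3\nu/2.
\end{equation}
For a ball $B$ of radius $R$, define $d_B(\vartheta,\theta)=3R\nu$. Then \eqref{eq-osc} follows from \eqref{eq-phase}. The metric $d_B$ is $3R$ times the Euclidean metric on a subset of $\R$. This gives \eqref{eq-growth}, as well as all the further monotonicity and doubling axioms of \cite{BDJST}. All functions in $\Theta$ vanish at $0$.

If $\varphi$ is Lipschitz and supported in $B$, integration by parts and \eqref{eq-phase} give
\[
\Big|\int e(\phi)\varphi\dd y\Big|\le\int\frac{|\varphi'|}{|\phi'|}+\frac{|\varphi||\phi''|}{|\phi'|^2}\dd y\le\frac4\nu\|\varphi\|_{\Lip(B)}=\frac{6|B|}{d_B(\vartheta,\theta)}\|\varphi\|_{\Lip(B)}.
\]
Combined with the trivial bound $|B|\|\varphi\|_{\Lip(B)}$, this proves \eqref{eq-cancel}. The Hilbert kernel satisfies \eqref{eq-kernel}. Its operator $T_*$ is bounded pointwise by a multiple of the sum of $M$ and the maximally truncated Hilbert transform, and so it is bounded on $L^2$. Thus all hypotheses hold for large $a$.

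\subsection{The lower bounds}

\begin{proof}[Proof of Theorem \ref{thm-opt}(i)]
Let $J=\lceil4/(q-1)\rceil$ and $n=1$, so that $L_1=J$. Let $f=f_1$ be the corresponding function. Since $Y_1$ has mean $J/2$, estimate \eqref{eq-lower} gives $\int_0^1Tf\dd x\ge J/16$.

Suppose that $\int_0^1T\one_F\dd x\le b|F|^{1/q}$ for all sets $F=\{f>t\}$ with $t>0$. We have $Tf\le\int_0^\infty T\one_{\{f>t\}}\dd t$. By H\"older's inequality and \eqref{eq-norms},
\[
\frac J{16}\le b\int_0^{\|f\|_\infty}|\{f>t\}|^{\frac1q}\dd t\le b\,\|f\|_1^{\frac1q}\|f\|_\infty^{1-\frac1q}\le\frac bJ\,2^{8J(q-1)}.
\]
Since $J(q-1)\le5$, this forces $b\ge2^{-44}J^2$. Hence the assumption fails for $b=2^{-45}J^2$, which proves (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-opt}(ii)]
For $J\ge4$ take $n=2^J$. Denote the functionals of this building block by $\Lambda_x^J$, and let
\[
g_J=\frac1{nJ}\sum_{k=1}^nf_k,\qquad\text{so that}\qquad\|g_J\|_1\le J^{-2}.
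\]
The sum $\sum_kY_k$ has mean $nJ/2$ and variance at most $n2^J=n^2$. By Chebyshev's inequality and \eqref{eq-lower}, there is a set $G_J\subset[0,1)$ with
\begin{equation}\label{eq-GJ}
|G_J|\ge1-16J^{-2},\qquad|\Lambda^J_xg_J|\ge2^{-5}\quad\text{for }x\in G_J.
\end{equation}

Fix $b\ge1$, let $J\ge b$, and put $H_k=2^{8L_k}$. Then $bf_k/J\le H_k$. As $\Psi$ is convex and $\Psi(0)=0$, the quotient $\Psi(t)/t$ is nondecreasing. Therefore
\[
\int\Psi(bg_J)\dd x\le\frac1n\sum_{k=1}^n\int\Psi\Big(\frac{bf_k}J\Big)\dd x\le\frac1n\sum_{k=1}^n\frac{\Psi(H_k)}{H_k}\cdot\frac b{JL_k}.
\]
Since $L_k\le(4J)^n$, we have $\log\log L_k\lesssim J$ and hence $\Phi(H_k)/H_k\lesssim JL_k$. Also, $H_k\ge2^J$. It follows that
\[
\int\Psi(bg_J)\dd x\lesssim b\sup_{t\ge2^J}\frac{\Psi(t)}{\Phi(t)}\longrightarrow0\qquad\text{as }J\to\infty.
\]

For each $i\ge1$, choose $J_i\ge4^i$ with $\int\Psi(4^ig_{J_i})\dd x\le1$. Let $\zeta_1,\zeta_2,\dots$ be independent and uniformly distributed on $[0,1]$, and set
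\[
f=\sum_{i\ge1}\zeta_i\,2^ig_{J_i}.
\]
The series converges in $L^1$. Since $f\le\sum_i2^{-i}\cdot4^ig_{J_i}$, convexity gives $\int\Psi(f)\dd x\le1$.

Let $x\in G_{J_i}$. With the other variables fixed, $\Lambda_x^{J_i}f$ is an affine function of $\zeta_i$. By \eqref{eq-GJ}, its slope has modulus at least $2^{i-5}$. Hence
\[
\mathbb P\big(Tf(x)\le i\big)\le\mathbb P\big(|\Lambda_x^{J_i}f|\le i\big)\le i\,2^{6-i}.
\]
By \eqref{eq-GJ} and the Borel--Cantelli lemma, almost every $x\in[0,1)$ lies in $G_{J_i}$ for all large $i$. For each such $x$, the last display shows that $Tf(x)=\infty$ almost surely. By Fubini's theorem, there is a choice of the $\zeta_i$ for which $Tf=\infty$ almost everywhere on $[0,1]$.
\end{proof}

\end{document}
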